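\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Real}{{\mathbb R}}
\newcommand{\Zed}{{\mathbb Z}}

\title{Straightening a Cappell-Shaneson triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We realize the two-simplex ideal triangulation of Budney, Burton and Hillman by straight simplices in $\Real^4$. This identifies it with a Cappell-Shaneson knot complement by an explicit formula, and the identification is a PL equivalence.
\end{abstract}

\section{Introduction}

Two ideal tetrahedra suffice to build the complement of the figure-8 knot \cite{Thu}. Budney, Burton and Hillman \cite{BBH} found a counterpart one dimension up: a space $M$, glued from two ideal $4$-simplices, that is homeomorphic to the complement of a Cappell-Shaneson $2$-knot. This complement is a bundle over the circle whose fibre is a punctured $3$-torus. In this note we prove their theorem by writing down the homeomorphism.

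Section \ref{main} contains the proof. We cut a lattice cube in $\Real^3$ into two tetrahedra and two pyramids, and lift the vertices to a parabolic cylinder in $\Real^4$. The pyramids become $4$-simplices. Their images under a group of affine maps tile an open set in $\Real^4$, which is visibly the universal cover of the bundle. One table with ten entries gives both the monodromy and the gluings of $M$, and one inequality shows that the tiles fill the open set. We need no recognition of links, group presentation, classification theorem or computer calculation.

Triangulations are meant in the generalized sense of \cite{BBH}: the facets of finitely many simplices are paired by affine maps, and two facets of one simplex may be paired. An {\it ideal simplex} is a simplex without its vertices. An {\it ideal triangulation} of a knot complement is a triangulation of its one-point compactification with the added point as sole vertex. A {\it PL equivalence} from a PL manifold to a smooth manifold is a homeomorphism that is a smooth immersion on each simplex of a simplicial subdivision, that is, a smooth triangulation in Whitehead's sense \cite{Wh}.

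\section{Straightening the triangulation}\label{main}

The proof in \cite{BBH} recognizes the vertex link of $M$, computes $\pi_1 M$, and applies a rigidity theorem of Hillman \cite{Hil}, which rests on the surgery theory of Freedman and of Farrell and Jones. That paper asks for a PL equivalence, and suggests imitating the layered triangulations of Floyd and Hatcher \cite{FH}. The PL statement has since been proved. Issa \cite{Iss} constructed triangulations of Cappell-Shaneson complements compatible with their PL structures, and according to \cite{FM} these include $M$. Faber and Murphy \cite{FM} gave an independent proof, using a computer certificate with $209{,}144$ elementary collapses and Waldhausen's isotopy theorem.

Two ideas below are borrowed. Stacking flips of a triangulated fibre goes back to \cite{FH}. Lifting points to the graph of a quadratic function, so that a flip becomes a simplex, is standard in the theory of Delaunay triangulations; see \cite{ES} for the lifting. Issa's thesis is the closest earlier work. I recall that it also proceeds by layering, so I claim no novelty for the flip in Lemma \ref{layer}. I did not have its text, and cannot compare the two proofs line by line. The simplification offered here is to lift by the square of an eigenfunctional of the monodromy. The covering group then acts affinely and all the layers lie in one copy of $\Real^4$. There is no abstract stack of simplices to be recognized as a manifold and then as a bundle. The same functional orders the vertices, and produces $M$ with its original labels.

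As in \cite{BBH}, a $4$-simplex is called a {\it pentachoron}. Its $3$-dimensional faces are its {\it facets}.

\begin{defn}[\cite{BBH}]\label{defM}
Take a green ideal pentachoron $G$ and a red one $R$, each with vertices numbered $0,\dots,4$. The space $M$ is obtained by making five affine identifications of facets, each preserving the order of the vertices:
\begin{gather*}
G(0124)\sim G(1234),\qquad R(0123)\sim R(0234),\\
R(0134)\sim G(0123),\qquad R(0124)\sim G(0234),\qquad R(1234)\sim G(0134).
\end{gather*}
\end{defn}

To place these pentachora in $\Real^4$, put
$$A=\begin{bmatrix}0&0&1\\1&0&0\\0&1&-1\end{bmatrix},\qquad B=A^{-1},\qquad u_n=B^n(1,0,0)^T\quad(n\in\Zed).$$
The vectors $u_0,u_{-1},u_{-2}$ are the standard basis, so any three consecutive $u_n$ form a basis of $\Zed^3$. The last column of $A$ gives the first of the relations
\begin{equation}\label{rec}
u_n+u_{n+1}=u_{n+3},\qquad u_n+u_{n+4}=u_{n+5}.
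\end{equation}
The second follows, as both of its sides equal $u_n+u_{n+1}+u_{n+2}$. Let $\theta>1$ be the real root of $\theta^3=\theta+1$, and let $\ell(x)=x_1+\theta^{-1}x_2+\theta^{-2}x_3$. By \eqref{rec}, $\ell(u_n)=\theta^n$ for all $n$, so $\ell\circ B=\theta\ell$.

Let $\Gamma$ be the group of maps $\gamma(x)=B^nx+\lambda$ with $n\in\Zed$ and $\lambda\in\Zed^3$. On $\Real^4=\Real^3\times\Real$ define
$$h(x,y)=y-\ell(x)^2,\qquad X=\{(x,y): x\notin\Zed^3,\ h(x,y)>0\}.$$
Using $(x,h)$ as coordinates, let $\gamma$ act on $\Real^4$ by $(x,h)\mapsto(\gamma x,\theta^{2n}h)$. This action preserves the open set $X$. In the coordinates $(x,y)$ it is {\it affine}, because the quadratic terms cancel:
$$\gamma(x,y)=\bigl(B^nx+\lambda,\ \theta^{2n}y+2\theta^n\ell(\lambda)\ell(x)+\ell(\lambda)^2\bigr).$$
The {\it lift} of $q\in\Zed^3$ is the point $\widehat q=(q,\ell(q)^2)$. The lift $\widehat C$ of a lattice polytope $C$ is the convex hull of the lifts of its vertices. Lifting commutes with $\Gamma$.

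We say that a lattice polytope, or its lift, has the {\it word} $[k_1\cdots k_d]$ if its vertices can be listed as $q_0,\dots,q_d$ with $q_i-q_{i-1}=u_{k_i}$. They are then listed in order of increasing $\ell$. The word determines the polytope up to a lattice translation, and $B$ adds $1$ to every letter. Hence:
\begin{itemize}
\item[$(*)$] Two polytopes with words are $\Gamma$-equivalent exactly when one word is obtained from the other by adding a constant to all letters. The element of $\Gamma$ relating them is unique, and preserves the order of the vertices.
\end{itemize}

The vectors $u_1$, $u_4=u_1+u_2$ and $u_6=u_1+u_2+u_3$ form a basis of $\Zed^3$. Let $a,b,c$ be the coordinates in this basis, and number the vertices of the unit cube in binary:
$$p_{a+2b+4c}=au_1+bu_4+cu_6,\qquad a,b,c\in\{0,1\}.$$
By \eqref{rec}, the cube $p_0p_1\cdots p_7$ has the word $[1210121]$. The planes $a+b+c=1$ and $a+b+c=2$ cut off two corners and leave an octahedron. The plane $a+c=1$ halves the octahedron into two pyramids, whose common base is the parallelogram with diagonals $p_1p_6$ and $p_3p_4$. The four pieces and their words are
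$$p_0p_1p_2p_4\ [123],\qquad p_3p_5p_6p_7\ [321],\qquad p_1p_2p_3p_4p_6\ [2104],\qquad p_1p_3p_4p_5p_6\ [4012].$$
Call their lattice translates {\it cells}. The cells tile $\Real^3$ face to face, since they are the chambers of the planes on which one of $a$, $b$, $c$, $a+c$, $a+b+c$ is an integer. The vertex set of the tiling is $\Zed^3$.

From now on $G$ and $R$ denote the lifts of the pyramids $p_1p_2p_3p_4p_6$ and $p_1p_3p_4p_5p_6$, with vertices numbered $0,\dots,4$ in the order written. Omitting an end vertex deletes an end letter from a word. Omitting any other vertex merges two adjacent letters, here according to \eqref{rec}. This gives the following table.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
 &1234&0234&0134&0124&0123\\ \hline
G\ [2104]&[104]^-&[404]&[234]^+&[215]^+&[210]^-\\
R\ [4012]&[012]^-&[512]^+&[432]^+&[404]&[401]^-
\end{array}
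\end{equation}
A minus sign records that the omitted vertex is $\widehat p_1$ or $\widehat p_6$, and a plus sign that it is $\widehat p_3$ or $\widehat p_4$.

\begin{lem}\label{layer}
$G$ and $R$ are pentachora. The lifted cells and their faces form a simplicial complex $K_0$, which fills the region $f_0(x)\le y\le f_1(x)$ between two continuous functions on $\Real^3$. The graphs of $f_0$ and $f_1$ are subcomplexes, and $B$ carries the first subcomplex onto the second.
\begin{proof}
Up to scale, the only affine relation among the vertices of either pyramid is $p_1+p_6=p_3+p_4$. It fails for the lifts:
$$\widehat p_1+\widehat p_6-\widehat p_3-\widehat p_4=(0,\delta),\qquad \delta=2\,\ell(p_3-p_1)\,\ell(p_4-p_1)>0.$$
So $G$ and $R$ are pentachora. The same equation shows that moving vertically upward in either one increases the barycentric coordinates at $\widehat p_1,\widehat p_6$, decreases those at $\widehat p_3,\widehat p_4$, and fixes the fifth. The bottom of each pentachoron therefore consists of its two facets marked $-$, and the top consists of its two facets marked $+$. The lift of a tetrahedral cell is its own top and bottom.

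If $F$ is a face of a cell $C$, the part of $\widehat C$ lying over $F$ is its face $\widehat F$. Thus the lifted cells meet in common faces, and their bottoms and tops fit together into the graphs of continuous functions $f_0\le f_1$. By \eqref{table}, these graphs consist of all the lifted tetrahedra with the following words:
$$\begin{array}{ccccccc}
f_0:&[012]&[210]&[104]&[401]&[123]&[321]\phantom{.}\\
f_1:&[123]&[321]&[215]&[512]&[234]&[432].
\end{array}$$
Adding $1$ to every letter turns the first row into the second.
\end{proof}
\end{lem}

For $n\in\Zed$ put $K_n=B^nK_0$, and let $f_n$ be the function whose graph is the image under $B^n$ of the graph of $f_0$. By Lemma \ref{layer}, $f_n\le f_{n+1}$, and $K_n$ fills the layer $f_n(x)\le y\le f_{n+1}(x)$.

\begin{lem}\label{fill}
$K=\bigcup_n K_n$ is a simplicial complex. The union of its simplices, with the vertices removed, is $X$. Every point of $X$ has a neighbourhood meeting only finitely many simplices.
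\begin{proof}
A point in the layers of both $K_m$ and $K_n$, with $m<n$, lies on the graph of $f_k$ for $m<k\le n$. That graph is a subcomplex of both $K_{k-1}$ and $K_k$. So the point lies in the same open simplex of each of $K_m,\dots,K_n$. This proves the first claim.

Put $h_n(x)=f_n(x)-\ell(x)^2$. Write $(x,f_n(x))=\sum t_i\widehat q_i$ in barycentric coordinates on a tetrahedron of the graph of $f_n$. Then
\begin{equation}\label{var}
h_n(x)=\sum_i t_i\,\ell(q_i)^2-\Bigl(\sum_i t_i\,\ell(q_i)\Bigr)^2=\frac12\sum_{i,j}t_it_j\,\ell(q_i-q_j)^2,
\end{equation}
which is positive for $x\notin\Zed^3$. Over a lattice point $q$, every layer contains only the vertex $\widehat q$. So all points of $K$ other than vertices lie in $X$.

Now fix $x\notin\Zed^3$. The function $h_0$ is continuous and $\Zed^3$-periodic, hence bounded. Therefore $h_n(x)=\theta^{2n}h_0(B^{-n}x)\to0$ as $n\to-\infty$.

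For the other limit we use the maximum norm. The vectors $u_0$, $u_1=(0,1,1)^T$ and $u_2=(1,1,0)^T$ have norm $1$, so \eqref{rec} gives $\|u_k\|\le\theta^k=\ell(u_k)$ for all $k\ge0$ by induction. Let $n\ge0$. Up to sign, each nonzero difference $q_i-q_j$ in \eqref{var} is a sum of vectors $u_k$ with $k\ge n$. So $|\ell(q_i-q_j)|$ is at least $\theta^n$, and also at least $\|q_i-q_j\|$. Hence
$$2h_n(x)\ \ge\ \theta^n\sum_{i,j}t_it_j\|q_i-q_j\|\ \ge\ \theta^n\sum_i t_i\|q_i-x\|\ \ge\ \theta^n\operatorname{dist}(x,\Zed^3),$$
and $h_n(x)\to\infty$ as $n\to\infty$.

Every point of $X$ thus lies in an open set $f_m(x)<y<f_n(x)$. This set is covered by the locally finite complexes $K_m,\dots,K_{n-1}$, and meets no other layer.
\end{proof}
\end{lem}

\begin{prop}\label{quot}
The inclusions of $G$ and $R$ in $\Real^4$ induce a homeomorphism $M\to X/\Gamma$.
\begin{proof}
By $(*)$, each pentachoron of $K$ is uniquely of the form $\gamma P$ with $\gamma\in\Gamma$ and $P\in\{G,R\}$. Since $X$ is open in $\Real^4$, Lemma \ref{fill} shows that these pentachora give a locally finite closed cover of $X$. So the map
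$$(G\cap X)\sqcup(R\cap X)\longrightarrow X/\Gamma$$
from the two ideal pentachora is a closed continuous surjection, and hence a quotient map. We must show that it makes the same identifications as Definition \ref{defM}.

By $(*)$, the ten facets in \eqref{table} fall into exactly five $\Gamma$-classes:
$$[215]\sim[104],\quad [401]\sim[512],\quad [432]\sim[210],\quad [404]\sim[404],\quad [012]\sim[234].$$
The equivalences are affine and order-preserving. Reading the column headings, we see that they are the five gluings of Definition \ref{defM}, in the order listed there.

It remains to check that these generate all identifications. Suppose that $z\in X$ lies in both $\gamma P$ and $\gamma'P'$. We claim that $\gamma^{-1}z\in P$ and $\gamma'^{-1}z\in P'$ give the same point of $M$. If the two pentachora meet in a facet, this follows from the previous paragraph. In general, take a ball about $z$ in $X$ that meets only simplices containing $z$. The $2$-skeleton has codimension two, so it does not separate the ball. Hence $\gamma P$ and $\gamma'P'$ are joined by a chain of pentachora containing $z$, each meeting the next in a facet, and the claim follows.
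\end{proof}
\end{prop}

For a matrix $A\in GL_3(\Zed)$, the {\it Cappell-Shaneson manifold} is the mapping torus
$$CS(A)=\bigl((\Real^3/\Zed^3\setminus\{0\})\times\Real\bigr)\big/\bigl((x,s)\sim(Ax,s+1)\bigr).$$
The following theorem explains why it is called a knot complement. It plays no part in the construction of the homeomorphism.

\begin{thm}[\cite{CS}]
If $\det A=1$ and $\det(A-I)=\pm1$, then $CS(A)$ is the complement of a smoothly embedded $2$-sphere in a homotopy $4$-sphere.
\end{thm}

Our matrix $A$, which is the one in \cite{BBH}, has $\det A=1$ and $\det(A-I)=-1$.

\begin{cor}
$M$ is a PL manifold, and is homeomorphic, indeed PL equivalent, to $CS(A)$. Thus this Cappell-Shaneson knot complement has an ideal triangulation with two pentachora.
\begin{proof}
Put $s=-\frac12\log_\theta h$. Then $(x,y)\mapsto(x,s)$ is a diffeomorphism from $X$ to $(\Real^3\setminus\Zed^3)\times\Real$. It turns $\Gamma$ into the group of maps $(x,s)\mapsto(A^mx+\lambda,s+m)$ with $m\in\Zed$ and $\lambda\in\Zed^3$. So $\Gamma$ acts freely and properly discontinuously, and $X/\Gamma$ is diffeomorphic to $CS(A)$. Proposition \ref{quot} now gives a homeomorphism $M\to CS(A)$. On either ideal pentachoron, with vertices $\widehat q_0,\dots,\widehat q_4$, it is given in barycentric coordinates by
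$$(t_0,\dots,t_4)\longmapsto\Bigl(\ \sum_i t_iq_i,\ \ -\tfrac12\log_\theta\sum_{i<j}t_it_j\,\ell(q_j-q_i)^2\Bigr).$$

Locally $M$ is an open subset of $\Real^4$ cut into finitely many straight simplices, so it is a PL manifold. On each ideal pentachoron the homeomorphism is a restriction of the local diffeomorphism $X\to CS(A)$, so it is a PL equivalence.

Finally, restore the vertices in Definition \ref{defM}. The first gluing identifies the green vertices $0,1,2,3$, and the last three gluings join the other six vertices to these. The resulting compact complex has a single vertex, so it is the one-point compactification of $M$.
\end{proof}
\end{cor}

Since $X$ is simply connected, we also recover the isomorphism $\pi_1M\cong\Gamma=\Zed^3\rtimes_A\Zed$ of \cite{BBH}. The affine action on $X$ used only a real eigenvalue of $A$ other than $\pm1$, so every Cappell-Shaneson knot complement has an affine structure of this kind.

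\begin{prob}
Can the four-pentachoron triangulations of Cappell-Shaneson knot complements of traces $1$ and $2$, found in \cite{BBS}, be realized by straight simplices in these affine structures?
\end{prob}

The words of $G$ and $R$ can be found by placing the vertices of each pentachoron in order on a line, and asking that the five gluings be similarities. For $G$ this leads to gaps proportional to $\theta^2,\theta,1,\theta^4$. All ten differences are then units of $\Zed[\theta]$, so the vertices form an exceptional sequence of the kind studied by Lenstra \cite{Len}.

The analogy with the figure-8 knot can be seen in the same notation. Replace \eqref{rec} by the Fibonacci relation $u_n+u_{n+1}=u_{n+2}$ in $\Zed^2$. The parallelogram $[101]$ lifts to a tetrahedron with bottom faces $[01],[10]$ and top faces $[12],[21]$. Pairing these gives the Gieseking manifold, whose orientable double cover is the figure-8 knot complement with Thurston's two tetrahedra.

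\end{document}
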